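\documentclass{llncs}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{times}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Log-concavity, partial fractions and convexly independent subsets of Minkowski sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
How many points in convex position can the Minkowski sum of $m$ planar
sets of $t$ points contain? For $m=2$ the answer is $\Theta(t^{4/3})$.
B\'{\i}lka et al.\ asked in 2010 what happens for more summands, and the
known general bounds were of order $t^{m/3}$ from below and $t^{2m/3}$
from above. We show that the upper exponent is the true one. For every
fixed $m$ there are sums containing $\Omega(t^{2m/3}/\log^{m/3}t)$ points
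of a parabola, and the exponent remains $(2/3-o(1))m$ as long as
$m=t^{o(1)}$. For $m=3$ the exact order is $t^2$. When $3$ divides $m$,
the same lower bounds hold with convex polygons as summands. In dimension
$d$ the construction reaches the exponent $dm/(d+1)$.

The problem is of interest in algebraic complexity, where it underlies
bounds on Newton polygons and on log-concave sums of products of sparse
polynomials. Our results show that the geometric step in these bounds is
essentially optimal.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $P_1,\ldots,P_m\subset\R^2$ be sets of at most $t$ points, and let
$$P_1+\cdots+P_m:=\{z_1+\cdots+z_m \mid z_i\in P_i\}$$
be their {\it Minkowski sum}. Its convex hull has at most $mt$ vertices,
but the convex hull of a subset can have many more. A finite set is called
{\it convexly independent} if none of its points lies in the convex hull
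of the others. We write $M_m(t)$ for the largest possible size of a
convexly independent subset of $P_1+\cdots+P_m$.

\medskip

The case of two summands goes back to work of Halman, Onn and
Rothblum~\cite{HOR} on convex combinatorial optimization. Eisenbrand, Pach,
Rothvo{\ss} and Sopher~\cite{EPRS} proved that
$M_2(t)=\mathcal O(t^{4/3})$, and B\'{\i}lka et al.~\cite{Bilka} found a
matching construction. The latter paper ends with the problem of
determining $M_m(t)$ for $m\geq3$. Koiran, Portier, Tavenas and
Thomass\'e~\cite{KPTT} met the same problem while studying Newton polygons.
They obtained
\begin{equation}\label{known}
t^{m/3}-1\;\leq\;M_m(t)\;=\;\mathcal O(t^{2m/3}),
\end{equation}
where the lower bound holds for infinitely many $t$. To our knowledge these
exponents have not been improved since, apart from the trivial inequality
$M_m(t)\geq M_2(t)$, and the exponent of $M_m(t)$ was not known for any
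$m\geq3$. We determine it for all $m$. Throughout, $\log$ is the natural
logarithm.

\begin{theorem}\label{main}
There are absolute constants $c,C>0$ such that, for all integers
$m,t\geq2$ with $m\log t\leq c\sqrt t$,
$$\left(\frac{c\,t^2}{m\log t}\right)^{m/3}\;\leq\;M_m(t)\;\leq\;C\,t^{2m/3}.$$
\end{theorem}

The new part is the lower bound, which is proved in
Section~\ref{sec:parabola}. For fixed $m$ it is within a factor
$\mathcal O(\log^{m/3}t)$ of the upper bound. It also gives
$M_m(t)=t^{(2/3-o(1))m}$ whenever $t\to\infty$ and $m=t^{o(1)}$.

In Section~\ref{sec:convex} we require each summand to be convexly
independent itself. For two summands this lowers the maximum from
$\Theta(t^{4/3})$ to $\Theta(t\log t)$, by results of
Tiwary~\cite{Tiwary} and of Skomra and Thomass\'e~\cite{ST}. No such drop
occurs for three summands, or for any multiple of three.

\begin{theorem}\label{convexsummands}
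Let $m$ be a fixed positive multiple of $3$. There are convexly independent
sets $P_1,\ldots,P_m\subset\R^2$ of $t$ points each whose Minkowski sum has
a convexly independent subset of size $\Omega(t^{2m/3}/\log^{m/3}t)$. For
$m=3$ the size can be made $\Omega(t^2)$, and hence $M_3(t)=\Theta(t^2)$.
\end{theorem}

Let $M_{m,d}(t)$ be the analogue of $M_m(t)$ for sets in $\R^d$. Two
summands were treated by Swanepoel and Valtr~\cite{SV}, and the general
quantity was studied in the language of hypergraphs by
Mart\'{\i}nez-Sandoval and Padrol~\cite{MP}. The following theorem is
completed in Section~\ref{sec:higher}.

\begin{theorem}\label{higher}
For every $d\geq2$ there is a constant $c_d>0$ such that, for all integers
$m,t\geq2$ with $m\log t\leq c_d\,t^{1/d}$,
$$\left(\frac{c_d\,t^d}{m\log t}\right)^{m/(d+1)}\;\leq\;M_{m,d}(t)\;\leq\;
2\,t^{\,m-\lfloor m/(2^d-1)\rfloor}.$$
\end{theorem}

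The problem is linked to log-concavity by an idea of Garc\'{\i}a-Marco, Koiran and
Tavenas~\cite{GKT}. They represent a term $aX^u$ with $a>0$ by the point
$(u,\log a)$. Multiplying polynomials then corresponds to adding point
sets, and a strictly log-concave sequence of coefficients corresponds to a
convexly independent set. They use this dictionary to derive degree bounds
from the theorem of~\cite{EPRS}. In Section~\ref{sec:applications} we use it in the opposite direction, to
turn point sets into polynomials. Their basic log-concave family has $\log a$ quadratic
in $u$, and they split both coordinates into binary digits. Our points also lie on a
parabola, but we split the coordinates into {\it partial fractions}.
For Theorem~\ref{convexsummands} we take logarithms in both coordinates, so
that factorizations of integers become Minkowski sums. Consequences for
sparse polynomials, hypergraphs and parametric optimization are given in
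Section~\ref{sec:applications}.

\section{Points on a parabola}\label{sec:parabola}

By Jensen's inequality, any finite subset of the graph of a strictly convex
function is convexly independent. So it is enough to place many points of
the sum on the parabola $y=x^2$. The argument is no harder in $\R^d$, where
we use the paraboloid $\{(x,\|x\|^2)\mid x\in\R^{d-1}\}$. The arithmetic
tool is the following form of the Chinese remainder theorem.

\begin{lemma}\label{fractions}
Let $p_1,\ldots,p_m$ be distinct primes and let $D:=p_1\cdots p_m$.
\begin{itemize}
\item[(i)] Every $z\in\frac1D\Z$ can be written as
$z=h+\sum_{i=1}^m e_i/p_i$ with integers $h$ and $0\leq e_i<p_i$.
\item[(ii)] Let $x=\sum_{i=1}^m b_i/p_i$ with integers $0<b_i<p_i$. Then
the denominator of $x$ in lowest terms is $D$, and $x$ determines the
numerator $b_i$ attached to each $p_i$.
\end{itemize}
\end{lemma}
\begin{proof}
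The integer $D/p_i$ is invertible modulo $p_i$ and is divisible by $p_j$
for all $j\neq i$. For (i), choose $e_i$ with
$e_iD/p_i\equiv Dz\pmod{p_i}$. Then $Dz-\sum_i e_iD/p_i$ is divisible by
every $p_i$, and hence by $D$. For (ii), we have
$Dx\equiv b_iD/p_i\not\equiv0\pmod{p_i}$. Thus $Dx$ is coprime to $D$, and
the congruence determines $b_i$. \qed
\end{proof}

When we square $x=\sum_i b_i/p_i$, the squares $b_i^2/p_i^2$ depend on one
index each. The cross terms depend on two indices, but their denominators
are squarefree. By Lemma~\ref{fractions}, their sum can therefore be
replaced by one small correction $e_i/p_i$ per index, up to an integer.

\begin{proposition}\label{construction}
Let $d,m\geq2$ and $k\geq1$ be integers and let $\rho\geq2$. Suppose that
the interval $(\rho/2,\rho]$ contains at least $mk$ primes. Then there are
sets $P_1,\ldots,P_m\subset\Q^d$, of at most $k\rho^d$ points each, whose
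Minkowski sum contains at least
$$\frac1{dm^2}\left(k\,(\rho/4)^{d-1}\right)^m$$
distinct points of the form $(x,\|x\|^2)$ with $x\in(0,m)^{d-1}$.
\end{proposition}
\begin{proof}
Choose pairwise disjoint sets $\Pi_1,\ldots,\Pi_m$, each consisting of $k$
primes from $(\rho/2,\rho]$. For $i\in\{1,\ldots,m\}$ we define
\begin{equation}\label{summand}
P_i':=\left\{\left(\frac bp,\ \frac{\|b\|^2}{p^2}+\frac ep\right)\ \middle|\
\begin{array}{l}p\in\Pi_i,\ \ b\in\{1,\ldots,p-1\}^{d-1},\\
e\in\{0,\ldots,p-1\}\end{array}\right\}.
\end{equation}
Clearly $|P_i'|\leq k\rho^d$.

\medskip

A {\it selection} is a choice, for every $i$, of a prime $p_i\in\Pi_i$ and
a vector $b_i\in\{1,\ldots,p_i-1\}^{d-1}$. Since
$p_i-1\geq p_i/2\geq\rho/4$, there are at least $(k(\rho/4)^{d-1})^m$
selections. To each of them we attach
$$x:=\sum_{i=1}^m\frac{b_i}{p_i}\in(0,m)^{d-1}\qquad\text{and}\qquad
z:=2\sum_{i<j}\frac{\langle b_i,b_j\rangle}{p_ip_j}.$$

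Different selections give different vectors $x$. Indeed, by
Lemma~\ref{fractions}(ii) the first coordinate of $x$ has denominator
$p_1\cdots p_m$. This determines each $p_i$, because the sets $\Pi_i$ are
disjoint. The same lemma, applied to every coordinate, then determines the
vectors $b_i$.

\medskip

The number $p_1\cdots p_m\,z$ is an integer, so Lemma~\ref{fractions}(i)
gives $z=h+\sum_i e_i/p_i$ with $h\in\Z$ and $0\leq e_i<p_i$. As
$\|x\|^2=\sum_i\|b_i\|^2/p_i^2+z$, we obtain
\begin{equation}\label{identity}
\left(x,\ \|x\|^2-h\right)=\sum_{i=1}^m\left(\frac{b_i}{p_i},\
\frac{\|b_i\|^2}{p_i^2}+\frac{e_i}{p_i}\right)\in P_1'+\cdots+P_m'.
\end{equation}

It remains to fix $h$. We have $0<z<(d-1)m(m-1)$ and
$0\leq\sum_i e_i/p_i<m$, whence
$$-m<h<(d-1)m(m-1).$$
So $h$ takes at most $dm^2$ values, and some value $h_0$ occurs for a
fraction at least $1/(dm^2)$ of the selections. Set $P_1:=P_1'+(0,h_0)$ and
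$P_i:=P_i'$ for $i\geq2$. By~(\ref{identity}), each selection with $h=h_0$
yields the point $(x,\|x\|^2)$ of $P_1+\cdots+P_m$, and these points are
distinct. \qed
\end{proof}

To choose the parameters we use the estimates of Chebyshev: there is a
constant $c_0\in(0,1]$ such that, for every real $\rho\geq2$, the interval
$(\rho/2,\rho]$ contains at least $c_0\rho/\log\rho$ primes.

\begin{corollary}\label{parameters}
For every $d\geq2$ there is a constant $c_d>0$ with the following property.
If $m,t\geq2$ and $m\log t\leq c_d\,t^{1/d}$, then the sets of
Proposition~\ref{construction} can be chosen to have at most $t$ points
each, with at least $(c_d\,t^d/(m\log t))^{m/(d+1)}$ points of the
paraboloid in their sum.
\end{corollary}
\begin{proof}
We take
$$c_d:=\min\left\{\frac{c_0^2}4,\ \left(\frac{c_0}{d\,4^{d+1}}\right)^{d+1}\right\},$$
and we set
$$L:=m\log t,\qquad\rho:=(tL)^{1/(d+1)},\qquad k:=\lfloor c_0\rho/L\rfloor.$$
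From $1<L\leq c_d\,t^{1/d}$ we get $\rho\leq t$ and
$$\frac\rho L=\left(\frac t{L^d}\right)^{1/(d+1)}\geq c_d^{-d/(d+1)}
\geq c_d^{-1/2}\geq\frac2{c_0}.$$
In particular $\rho\geq2$ and $k\geq c_0\rho/(2L)\geq1$. Moreover
$mk\leq c_0\rho/\log t\leq c_0\rho/\log\rho$, so
Proposition~\ref{construction} applies. Each summand has at most
$k\rho^d\leq\rho^{d+1}/L=t$ points. Finally,
$$k\,(\rho/4)^{d-1}\geq\frac{c_0}{4^d}\cdot\frac{\rho^d}L
=\frac{c_0}{4^d}\left(\frac{t^d}L\right)^{1/(d+1)}.$$
Since $dm^2\leq(4d)^m$, the number of points obtained is at least
$$\left(\frac{c_0}{d\,4^{d+1}}\right)^m\left(\frac{t^d}L\right)^{m/(d+1)}
\geq\left(\frac{c_d\,t^d}L\right)^{m/(d+1)},$$
as required. \qed
\end{proof}

For completeness we also recall from~\cite{KPTT} how the upper bound
in~(\ref{known}) follows from the case of two summands.

\begin{theorem}[{\cite[Theorem 1]{EPRS}}]\label{eprs}
If $R,S\subset\R^2$ have $r$ and $s$ points respectively, then every
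convexly independent subset of $R+S$ has
$\mathcal O(r^{2/3}s^{2/3}+r+s)$ points.
\end{theorem}

\begin{proof}[of Theorem~\ref{main}]
The lower bound is the case $d=2$ of Corollary~\ref{parameters}. For the
upper bound, let $R$ be the sum of the first $\lfloor m/2\rfloor$ sets and
let $S$ be the sum of the others. Then $|R|\,|S|\leq t^m$, and both sets
have at most $t^{\lceil m/2\rceil}$ points. As
$\lceil m/2\rceil\leq2m/3$ for all $m\geq2$, Theorem~\ref{eprs} gives the
result. \qed
\end{proof}

\subsection*{Comparison with positional expansions}

The lower bound in~(\ref{known}) is obtained by writing the points of a
lattice parabola in base $t$, with one summand for each digit. If an
integer $u$ has $s$ digits then $u^2$ has $2s$ digits, and these are forced
by $u$. One digit in three is free, which gives the exponent $m/3$. The
same count governs the encoding of the log-concave family
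in~\cite[Section~4]{GKT}. It cannot be improved within a grid, since a
strictly convex curve meets an $N\times N$ grid in $\mathcal O(N^{2/3})$
points~\cite{Jarnik}.

A point of the planar set~(\ref{summand}) is also described by three
numbers $p,b,e$, each with roughly $\rho$ possible values. Here only $e$ is
forced, because the denominator and the numerator serve both coordinates at
once. Two choices in three are free, and this gives the exponent $2m/3$. It
is essential that the denominators vary: with one fixed prime per summand
the same argument gives only $m/2$. Fractions with varying denominators
were used in a related spirit by Alon, Ruzsa and Solymosi~\cite{ARS}, for
sums and products along the edges of a graph.

\section{A stronger condition on the summands}\label{sec:convex}

The sets~(\ref{summand}) are far from convex position. To prove
Theorem~\ref{convexsummands} we give a second construction, in which every
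summand lies on a line. This is enough, by the next observation.

\begin{lemma}\label{perturb}
Suppose that each of $P_1,\ldots,P_m\subset\R^2$ consists of $t$ collinear
points, and that their sum has a convexly independent subset of size $N$.
Then the same is true for some convexly independent sets
$\widetilde P_1,\ldots,\widetilde P_m$ of $t$ points each.
\end{lemma}
\begin{proof}
Fix a representation as a sum for each of the $N$ points. Each of them is
at positive distance from the convex hull of the other $N-1$, and this
remains true after a small enough perturbation of the summands. We can
therefore move each $P_i$ onto a very flat circular arc. \qed
\end{proof}

We replace the parabola by the graph $\Gamma$ of the strictly convex
function $x\mapsto\log(1+e^x)$. For $a>b>0$ we have
\begin{equation}\label{amoeba}
\gamma(a,b):=\left(\log\frac b{a-b},\ \log\frac a{a-b}\right)\in\Gamma,
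\end{equation}
and this point determines the ratio $a/b$. Any factorization of $a$, $b$
and $a-b$ writes $\gamma(a,b)$ as a sum of vectors in three fixed
directions. The curve $\Gamma$ is the logarithmic image of a line, and its
translates are a known source of extremal incidence
configurations~\cite{SS}. To find many pairs with suitable factorizations,
we borrow a pigeonhole argument that Konyagin and Soundararajan~\cite{KS}
used for $S$-unit equations.

\begin{proposition}\label{collinear}
Let $s\geq2$ be fixed. For all large $t$ there are $3s$ sets, each
consisting of $t$ collinear points, whose Minkowski sum contains
$\Omega(t^{2s}/\log^st)$ points of $\Gamma$.
\end{proposition}
\begin{proof}
Let $U$ be the set of the first $t$ primes and let $V$ be the set of the
next $t$ primes. Put $R:=\max U$ and $R':=\max V$, so that
$t\leq R<R'=\mathcal O(t\log t)$. Let $A$ be the set of products of $s$
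distinct primes of $U$, and let $B$ be the set of products of $s-1$
distinct primes of $V$. Then $|A|=\binom ts$ and $|B|=\binom t{s-1}$. When
$t$ is large, every $q\in B$ satisfies
\begin{equation}\label{modulus}
R^{s-1}<q\leq(R')^{s-1}\leq|A|/2.
\end{equation}

Call $(a,b,q)\in A\times A\times B$ {\it admissible} if $a>b$ and $q$
divides $a-b$. For a fixed $q$, the Cauchy--Schwarz inequality shows that
at least $|A|^2/q$ ordered pairs of elements of $A$ are congruent
modulo~$q$. By~(\ref{modulus}), the number of those with $a>b$ is at least
$$\frac12\left(\frac{|A|^2}q-|A|\right)\geq\frac{|A|^2}{4q}
\geq\frac{|A|^2}{4(R')^{s-1}}.$$
For an admissible triple, the quotient $w:=(a-b)/q$ is an integer with
$1\leq w<R$, because $a\leq R^s$ and $q>R^{s-1}$. Let $W$ consist of the
$t$ elements of $\{1,\ldots,R\}$ that occur most often as such a quotient.
The number of admissible triples with $w\in W$ is at least
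$$\frac tR\cdot\frac{|B|\,|A|^2}{4(R')^{s-1}}
=\Omega\left(\frac{t^{3s}}{(t\log t)^s}\right)
=\Omega\left(\frac{t^{2s}}{\log^st}\right).$$

As summands we take
\begin{itemize}
\item $s$ copies of $\{(0,\log p)\mid p\in U\}$,
\item $s$ copies of $\{(\log p,0)\mid p\in U\}$,
\item $s-1$ copies of $\{(-\log p,-\log p)\mid p\in V\}$, and
\item one copy of $\{(-\log w,-\log w)\mid w\in W\}$.
\end{itemize}
If $(a,b,q)$ is admissible and $w\in W$, then $a-b=qw$, and
by~(\ref{amoeba}) the point $\gamma(a,b)$ belongs to their Minkowski sum.

\medskip

We claim that $\gamma(a,b)$ determines the triple. Suppose first that a
prime $p$ divides both $a$ and $b$. Then $p\in U$, so $p$ does not divide
$q$, and $q$ divides $(a-b)/p$. This is impossible, since
$0<(a-b)/p<a/p\leq R^{s-1}<q$. Hence $a$ and $b$ are coprime, and both are
determined by the ratio $a/b$. Finally, since $w<R$, the integer $q$ is the
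product of the prime factors of $a-b$ that exceed $R$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{convexsummands}]
For $m\geq6$, combine Proposition~\ref{collinear} with
Lemma~\ref{perturb}. For $m=3$, take the three collinear sets
$\{(0,\log n)\}$, $\{(\log n,0)\}$ and $\{(-\log n,-\log n)\}$, where $n$
ranges over $\{1,\ldots,t\}$. Their sum contains $\gamma(a,b)$ whenever
$1\leq b<a\leq t$. The coprime pairs give $(3/\pi^2+o(1))\,t^2$ distinct
points of $\Gamma$, and Lemma~\ref{perturb} applies again. The bound
$M_3(t)=\mathcal O(t^2)$ is part of~(\ref{known}). \qed
\end{proof}

\section{Higher dimensions}\label{sec:higher}

Corollary~\ref{parameters} is the lower bound in Theorem~\ref{higher}. By
comparison, positional expansions on the same paraboloid give the exponent
$(d-1)m/(d+1)$. The upper bound is an unbalanced version of the counting
argument in Erd\H{o}s's box theorem~\cite{Erdos}. Its geometric input is
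that translates of one chord behave like a convexly independent set of
lower dimension.

\begin{lemma}\label{chords}
Let $C\subset\R^d$ be convexly independent, let $u\neq0$, and let
$\pi:\R^d\to\R^{d-1}$ be a linear map with kernel $\R u$. Then $\pi$ maps
$C_u:=\{z\in C\mid z+u\in C\}$ injectively onto a convexly independent set.
\end{lemma}
\begin{proof}
Otherwise there are $z\in C_u$ and a convex combination $z'$ of points of
$C_u\setminus\{z\}$ such that $z'=z+\theta u$ for some real $\theta$. Both
$z'$ and $z'+u$ lie in the convex hull of $C$. If $\theta=0$, then $z$ is a
convex combination of other points of $C$. If $\theta>0$, then $z+u$ lies
strictly between $z$ and $z'+u$. If $\theta<0$, then $z$ lies strictly
between $z'$ and $z+u$. In each case a point of $C$ fails to be a vertex of
its convex hull. \qed
\end{proof}

\begin{proposition}\label{box}
Let $d,q\geq1$ be integers and let $Q_1,\ldots,Q_d\subset\R^d$ satisfy
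$|Q_j|\leq q^{2^{j-1}}$ for all $j$. Then every convexly independent subset
$C$ of $Q_1+\cdots+Q_d$ has at most $2q^{2^d-2}$ points.
\end{proposition}
\begin{proof}
We use induction on $d$; for $d=1$ the bound $|C|\leq2$ is clear. Let
$d\geq2$, and put $S:=Q_2+\cdots+Q_d$ and $r:=q^{2^d-2}$, so that
$|S|\leq r$. For $z\in S$, let $n_z$ be the number of $y\in Q_1$ with
$y+z\in C$.

Fix distinct $y,y'\in Q_1$ and apply Lemma~\ref{chords} with $u=y'-y$. The
set of all $z\in S$ such that $y+z$ and $y'+z$ both belong to $C$ is mapped
injectively onto a convexly independent subset of
$\pi(Q_2)+\cdots+\pi(Q_d)$. By the induction hypothesis, applied with $q^2$
in place of $q$, this set has at most $2r/q^2$ points. Since
$n\leq1+\binom n2$ for every integer $n\geq0$, we conclude that
$$|C|\leq\sum_{z\in S}n_z\leq r+\sum_{z\in S}\binom{n_z}2
\leq r+\binom q2\frac{2r}{q^2}\leq2r,$$
which completes the induction. \qed
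\end{proof}

\begin{proof}[of Theorem~\ref{higher}]
Only the upper bound remains. Let $s:=\lfloor m/(2^d-1)\rfloor$; the bound
is trivial if $s=0$. Split $(2^d-1)s$ of the summands into groups of sizes
$s,2s,\ldots,2^{d-1}s$, and let $Q_j$ be the sum of the $j$-th group. The
whole Minkowski sum is a union of at most $t^{m-(2^d-1)s}$ translates of
$Q_1+\cdots+Q_d$. Proposition~\ref{box} with $q=t^s$ allows at most
$2t^{(2^d-2)s}$ points in each translate, and hence at most $2t^{m-s}$ in
total. \qed
\end{proof}

\section{Applications}\label{sec:applications}

We begin with sums of products of sparse polynomials, that is, with
expressions
\begin{equation}\label{sps}
f=\sum_{i=1}^k\prod_{j=1}^m f_{i,j}
\end{equation}
in which every $f_{i,j}$ has at most $t$ monomials. For bivariate $f_{i,j}$,
the Newton polygon of $f$ has $\mathcal O(kt^{2m/3})$ vertices~\cite{KPTT}.
For univariate $f_{i,j}$ with nonnegative coefficients, a bound with the
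same main term holds for the degree of $f$ when its coefficients satisfy
the Kurtz log-concavity condition~\cite{GKT}. Both proofs locate a convexly
independent set inside a union of $k$ Minkowski sums and then apply
Theorem~\ref{eprs}. A smaller exponent for $M_m(t)$ would thus have
improved the first bound at once. The next result shows that this route is
closed. Its range of parameters includes $m=\mathcal O(\log t)$, and in
particular the values $m=\Theta(\sqrt n)$, $t=n^{\Theta(\sqrt n)}$ that
arise from depth reduction in~\cite{GKT}.

\begin{theorem}\label{polynomials}
Let $c,m,t$ be as in Theorem~\ref{main}, let $k\geq1$, and put
$$N:=k\left(\frac{c\,t^2}{m\log t}\right)^{m/3}.$$
\begin{itemize}
\item[(i)] There is a polynomial $f(X,Y)$ of the form~{\rm(\ref{sps})} whose
set of exponent vectors contains at least $N$ convexly independent points.
\item[(ii)] There is a polynomial $f=\sum_u a_uX^u$ of the
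form~{\rm(\ref{sps})} and a set $E$ of at least $N$ exponents such that
$u\mapsto\log a_u$ is defined and strictly concave on $E$.
\end{itemize}
In both cases the $f_{i,j}$ have nonnegative coefficients.
\end{theorem}
\begin{proof}
Let $P_1,\ldots,P_m$ be given by Corollary~\ref{parameters} with $d=2$. By
their construction, all their points have positive abscissa and ordinate
greater than $-m$, and only $P_1$ can have negative ordinates. For
$i\in\{1,\ldots,k\}$, let $P_{i,j}$ be the image of $P_j$ under the linear
map $(x,y)\mapsto(x,y+2imx)$, followed for $j=1$ by the translation by
$(im,i^2m^2)$. All the resulting coordinates are positive rationals. A
point $(x,x^2)$ of $P_1+\cdots+P_m$ gives the point $(x+im,(x+im)^2)$ of
$P_{i,1}+\cdots+P_{i,m}$. Since $0<x<m$, the $k$ sums together contain at
least $N$ distinct points of the parabola.

For (i), multiply all coordinates by a common denominator and let $f_{i,j}$
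be the sum of the monomials $X^uY^v$ with $(u,v)\in P_{i,j}$. No
cancellation occurs in~(\ref{sps}).

For (ii), first perturb the abscissae of the points of the $P_{i,j}$,
keeping them positive and rational, so that all formal sums in all the $k$
Minkowski sums have distinct abscissae. If the perturbation is small, the
chosen points still form a strictly convex chain. Multiply the abscissae by
a common denominator and set $f_{i,j}:=\sum_{(u,v)\in P_{i,j}}e^{-v}X^u$.
No two terms in the expansion of~(\ref{sps}) have the same exponent, so
each chosen point $(u,v)$ satisfies $\log a_u=-v$. \qed
\end{proof}

\begin{remark}
Theorem~\ref{polynomials} concerns the geometric step only. It does not say
that the bounds of~\cite{KPTT,GKT} are themselves sharp: the chosen points
in (i) need not be vertices of the Newton polygon, and the exponents in
(ii) are not consecutive. It shows that any gain in the exponent has to use
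information of this kind.
\end{remark}

\medskip

We turn to two combinatorial forms of the problem. Following~\cite{HOR,MP},
a {\it convex embedding} of an $m$-uniform hypergraph is an injective map
from its vertices to $\R^d$ under which the barycenters of the edges are
distinct and convexly independent. Let $g_m(n)$ be the maximum number of
edges of an $m$-uniform hypergraph on $n$ vertices with a convex embedding
in the plane. Next, give each element of an $n$-element set a weight that
is an affine function of a parameter $\lambda$, and fix any nonempty family
of $m$-element subsets. The minimum total weight of a member of the family
is a piecewise linear function of $\lambda$. Let $\beta_m(n)$ be the
maximum possible number of its pieces.

\begin{corollary}\label{hypergraphs}
For every fixed $m\geq2$, both $g_m(n)$ and $\beta_m(n)$ are
$\Omega(n^{2m/3}/\log^{m/3}n)$ and $\mathcal O(n^{2m/3})$.
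\end{corollary}
\begin{proof}
Identify the weight $y+\lambda x$ with the point $(x,y)$. Both quantities
then count convexly independent points in a sum of $m$ copies of a set of
at most $n$ points, so they are at most $M_m(n)$.

For the lower bounds, apply Corollary~\ref{parameters} with $d=2$ and
$t=\lfloor n/m\rfloor$. Make the sets $P_j$ pairwise disjoint by
translations that sum to zero, and use their union, padded to $n$ points,
as the ground set. Choose one representation for each point $(x,x^2)$ of
the sum. These $m$-element sets are the edges of a convexly embedded
hypergraph. The edge corresponding to $x$ has total weight $x^2+\lambda x$,
so it is the unique lightest edge at $\lambda=-2x$. \qed
\end{proof}

\section{Discussion}

Theorem~\ref{main} settles the exponent in the problem of B\'{\i}lka et
al., but for $m\geq4$ it leaves a gap of $\log^{m/3}t$. The loss comes from
the density of the primes. One could admit all denominators up to $\rho$,
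but then different selections would produce the same fraction, as in the
multiplication table problem~\cite{Ford}. No such loss is necessary for
$m=2$ or $m=3$, and we do not know whether $M_m(t)=\Theta(t^{2m/3})$ for
every fixed $m$.

For $d\geq3$ the two sides of Theorem~\ref{higher} do not meet. With many
summands, the exponent per summand lies between $1-1/(d+1)$ and
$1-1/(2^d-1)$. We expect the first value to be the correct one, but we have
no proof of this.

Finally, our constructions need many distinct primes of small size, and
they give nothing when $t$ is bounded and $m$ grows. The quantity $M_m(2)$
is the maximum number of vertices of a planar projection of a
$0/1$-polytope in $\R^m$, which was studied by Kortenkamp, Richter-Gebert,
Sarangarajan and Ziegler~\cite{KRSZ}. Positional expansions give about
$2^{m/3}$ vertices there, and it would be interesting to know whether they
can be beaten in this range too.

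\end{document}
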